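\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,cite}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\NM}[2]{\Big \Vert #1\Big \Vert _{#2}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cdo}{\, \cdot \, }
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\maclH}{\mathcal H}
\newcommand{\maclO}{\mathcal O}
\newcommand{\maclU}{\mathcal U}
\newcommand{\mascI}{\mathscr I}
\newcommand{\mascS}{\mathscr S}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Schatten properties and density of Schauder bases]
{Schatten properties of Schauder bases and the sharp density theorem
for Gabor expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

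\keywords{Modulation spaces, Non-uniform expansions, Schauder bases,
Beurling density, Singular values, Sectorial matrices}

\subjclass[2020]{primary: 42C15, 46B15, 47B10
secondary: 42B35, 47A12, 15A42}

\begin{document}

\begin{abstract}
We determine when the Nyquist density theorem holds for Gabor Schauder
bases. Let $1<p\le 2$. Then all such bases for $L^2$ with window in the
modulation space $M^p$ and basis constant at most $K$ have density one,
if and only if $K\le 1/\sin (\pi /p)$. For every larger $K$ there are
bases of density zero. The threshold is also found for all $M^{p,q}$,
$p,q\in (0,\infty ]$.

The proof rests on sharp Schatten-von Neumann estimates for arbitrary
Schauder bases in Hilbert spaces. These also give the optimal exponents
in the Gurarii-James and McCarthy-Schwartz inequalities for such bases.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec0}
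%%%%%%%%%%%%%%%%%%%%%%%

The modulation spaces $M^p(\rr d)$ with $0<p\le 1$ can be generated from
one single function. (The notation is explained in Section \ref{sec1}.)
Let $g$ be a suitable window, and let
$\pi (X)g=e^{i\scal \cdo \xi}g(\cdo -x)$ when $X=(x,\xi )\in \rr {2d}$.
In \cite{Toft}, Toft shows that $M^p(\rr d)$ consists of the non-uniform
Gabor expansions
\begin{equation}\label{Eq:Expansion}
f=\sum _{n=1}^\infty c_n\pi (X_n)g
\end{equation}
with $\{ c_n\} \in \ell ^p$, and uses this to carry Feichtinger's
minimality theorem \cite{Fe} over to quasi-Banach spaces. A matrix version
leads to Schatten-von Neumann and nuclearity properties of
pseudo-differential operators. Behind these results lies the estimate
\begin{equation}\label{Eq:UpperEst}
\NM {\sum _n c_nf_n}{}\lesssim \nm {\{ c_n\} }{\ell ^p},
\end{equation}
which holds for every bounded sequence $\{ f_n\}$ in a $p$-normed space.
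For $p>1$ this estimate fails in general, and so the method ends at the
Feichtinger algebra $M^1(\rr d)$.

Here we go beyond $p=1$ for expansions which are unique. We find the
exact bound on the basis constant which forces a Schauder basis in a
Hilbert space to obey \eqref{Eq:UpperEst}. We then use it to answer a
basic question on \eqref{Eq:Expansion}: how many time-frequency shifts are
needed if every $f\in L^2(\rr d)$ is to have exactly one such expansion?

For Riesz bases the answer is the Nyquist density. That is, the Beurling
densities of $\Lambda =\{ X_n\}$ satisfy
\begin{equation}\label{Eq:Nyquist}
D^-(\Lambda )=D^+(\Lambda )=1
\end{equation}
(cf. \cite{RaSt}). Deng and Heil \cite{DeHe} proved that
$D^+(\Lambda )\le 1$ for every Gabor Schauder basis. They conjectured
\eqref{Eq:Nyquist}, and verified it under additional assumptions. (See
also the survey \cite{He}, and \cite{HePo} for Gabor Schauder bases which
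are not Riesz bases.) Their conjecture contains the one by Olson and Zalik
\cite{OlZa}, that $L^2(\mathbf R)$ has no Schauder basis of translates.
Recently, Freeman, Liehr and Taylor \cite{FrLiTa} constructed such bases
of translates, with basis constants arbitrarily close to $1$. Hence
\eqref{Eq:Nyquist} may fail for windows in $L^2=M^2$, while a trace
argument shows that it holds for windows in $M^1$. The problem is to
decide what happens in between.

In Sections \ref{sec3} and \ref{sec4} we solve this problem. Let
$1<p\le 2$ and $K\ge 1$. We prove that \eqref{Eq:Nyquist} holds for every
Gabor Schauder basis for $L^2(\rr d)$ with window in $M^p(\rr d)$ and
basis constant at most $K$, \emph{if and only if}
\begin{equation}\label{Eq:Threshold}
K\le \frac 1{\sin (\pi /p)}.
\end{equation}
As soon as \eqref{Eq:Threshold} is violated, there are such bases with
$D^+(\Lambda )=0$. For windows in $M^{p,q}$ the same is true with
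$\max (p,q)$ in place of $p$ (see Theorem \ref{Thm:Main}, which covers all
$p,q\in (0,\infty ]$). In particular, the conjecture of Deng and Heil is
true for windows in $\bigcap _{p>1}M^p$, and false in $M^p$ for each
$p>1$.

The sufficiency of \eqref{Eq:Threshold} comes from a theorem on general
bases, proved in Section \ref{sec2}. We show that every normalized
Schauder basis $\{ f_n\}$ in a Hilbert space, whose basis constant $K$
fulfills \eqref{Eq:Threshold}, satisfies
\begin{equation}\label{Eq:IntroGurarii}
\nm {\{ c_n\} }{\ell ^{p'}}\lesssim \NM {\sum _nc_nf_n}{}
\lesssim \nm {\{ c_n\} }{\ell ^p}.
\end{equation}
Furthermore, let $K>1$ and $s=\pi /(2\arccos (1/K))$. If $0<r<s$, then an
operator which is diagonal in the basis belongs to the Schatten-von
Neumann class $\mascI _r$, if and only if its eigenvalues belong to
$\ell ^r$. For $r=s$ there is a weak type estimate, which gives
\begin{equation}\label{Eq:IntroMcS}
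\NM {\sum _{n=1}^N\pm c_nf_n}{}
\lesssim N^{\frac 2\pi \arccos \frac 1K}\NM {\sum _{n=1}^Nc_nf_n}{}.
\end{equation}
For every $K$, all these exponents are best possible. (See Theorem
\ref{Thm:Schatten} and Proposition \ref{Prop:Sharp}.)

That \eqref{Eq:IntroGurarii} holds for \emph{some} $p>1$ is due to Gurarii
and Gurarii \cite{GuGu} and James \cite{Ja}. That \eqref{Eq:IntroMcS}
holds with \emph{some} exponent below $1$ is due to McCarthy and Schwartz
\cite{McSc}. In the form given by Nikolski \cite{Ni} the exponent is
$1-cK^{-2}$, and by \cite{SpTrWe} it has to approach $1$ as $K$ grows. The
optimal exponent in \eqref{Eq:IntroMcS} behaves like $1-2/(\pi K)$. We are
not aware of any earlier determination of the optimal exponents.

The proofs build on several known ideas. In Section \ref{sec2} we compare
the Gram matrix of a basis with a triangular and sectorial matrix. This is
a matrix form of the Helson-Szeg{\H o} theorem \cite{HeSz} (cf.
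\cite{LaXu}), which we obtain from Arveson's distance formula. We then
bound the singular values of a sectorial matrix by its eigenvalues,
through a quantitative version of the Phragm{\'e}n-Lindel{\"o}f arguments
of Keldysh, Lidskii and Matsaev (cf. \cite[Chapter V]{GoKr}). The counting
argument in Section \ref{sec3} follows the short-time Fourier transform
approach in \cite{AhClNiSu}. In Section \ref{sec4} we combine weights of
Babenko type \cite{Ba} with the device of changing the window successively
by small and remote pieces, used for systems of translates in
\cite{FrOdScZs}. (See also \cite{LeTs} for a related construction.)

We also show that $L^2(\rr d)$ has no Schauder basis of translates of a
function in $L^p(\rr d)$ when \eqref{Eq:Threshold} holds (Proposition
\ref{Prop:Translates}). Our examples use both translations and
modulations, and we leave open whether \eqref{Eq:Threshold} is sharp for
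translations alone.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec1}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we collect the facts on bases, singular values and
modulation spaces which are needed later on. We write $A\lesssim B$ when
$A\le CB$ for a constant $C$, and $A\asymp B$ when
$A\lesssim B\lesssim A$. The conjugate exponent of $p$ is denoted by $p'$.
Hilbert spaces are complex, with scalar product $(\cdo ,\cdo )$ and norm
$\nm \cdo{}$. Integrals over the unit circle $\mathbf T$ are taken with
respect to normalized arc length.

\subsection{Schauder bases}

Let $\{ f_n\}$ be a finite or infinite sequence of non-zero elements in a
Hilbert space. Its \emph{basis constant} is the smallest
$K\in [1,\infty ]$ such that
$$
\NM {\sum _{n=1}^kc_nf_n}{}\le K\NM {\sum _{n=1}^Nc_nf_n}{}
$$
for all $k\le N$ and all scalars $c_n$. The sequence is a Schauder basis
for its closed linear span $\maclH$, if and only if $K<\infty$ (cf.
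\cite[Section 1.1]{AlKa}). In this case there is a biorthogonal sequence
$\{ f_n^*\}$ in $\maclH$, and
$$
f=\sum _n(f,f_n^*)f_n,\qquad f\in \maclH .
$$
The partial sum projections have norms at most $K$. By taking differences
and adjoints of them, we see that $\nm {f_n}{}\nm {f_n^*}{}\le 2K$ and
that $\{ f_n^*\}$ has basis constant at most $K$. The basis constant does
not increase if we pass to a subsequence or multiply the elements by
non-zero scalars.

Let $0\le \theta <\frac \pi 2$. By minimizing $\nm {u+\zeta v}{}$ over
$\zeta \in \mathbf C$, it follows that the basis constant is at most
$1/\cos \theta$, if and only if
\begin{equation}\label{Eq:Angle}
|(u,v)|\le \sin \theta \, \nm u{}\nm v{},\qquad
u\in \operatorname{span}\{ f_n\} _{n\le k},\
v\in \operatorname{span}\{ f_n\} _{n>k},
\end{equation}
for every $k$. Our examples are based on the following elementary part of
the Helson-Szeg{\H o} theorem.

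\begin{lemma}\label{Lemma:HS}
Let $0<\theta <\frac \pi 2$, and let $\Phi \neq 0$ belong to the Hardy
space $H^1$ of the unit disc and satisfy $|\arg \Phi |\le \theta$ a.e. on
$\mathbf T$. Then $\{ z^n\} _{n\ge 1}$ has basis constant at most
$1/\cos \theta$ in $L^2(\mathbf T,|\Phi |)$.
\end{lemma}

\begin{proof}
If $u$ and $v$ are as in \eqref{Eq:Angle}, then $v\overline u$ is an
analytic polynomial without constant term. Hence
$\int _{\mathbf T}v\overline u\Phi =0$. Since
$\big | |\Phi |-\Phi \cos \theta \big |\le |\Phi |\sin \theta$,
we get \eqref{Eq:Angle} from the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Singular values and triangular matrices}

The singular values of an operator $T$ between Hilbert spaces are denoted
by $\sigma _1(T)\ge \sigma _2(T)\ge \cdots$. For $0<r<\infty$, the
Schatten-von Neumann class $\mascI _r$ consists of all $T$ such that
$\nm T{\mascI _r}=\nm {\{ \sigma _j(T)\} }{\ell ^r}$ is finite.

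We recall from \cite[Chapter II]{GoKr} that
\begin{equation}\label{Eq:Product}
\sigma _{2j-1}(T_1T_2)\le \sigma _j(T_1)\sigma _j(T_2),
\end{equation}
and that $\sigma _j(T)\ge a$ if $\nm {Tf}{}\ge a\nm f{}$ on some subspace
of dimension $j$. By Weyl's inequality, the $\ell ^r$ quasi-norm of the
eigenvalues of $T\in \mascI _r$, counted with multiplicity, is at most
$\nm T{\mascI _r}$. The exterior power $\wedge ^kT$ of a matrix $T$ has
norm $\sigma _1(T)\cdots \sigma _k(T)$.

We also need Arveson's distance formula \cite{Ar} for matrices.

\begin{prop}\label{Prop:Arveson}
Let $V=(V_{j,k})_{j,k=1}^N$ be a matrix such that all the corners
$(V_{j,k})_{j>m,\, k\le m}$, $1\le m<N$, have operator norm at most $a$.
Then there is an upper triangular matrix $A$ such that $\nm {V-A}{}\le a$.
\end{prop}

\subsection{Modulation spaces and Gabor bases}

Let $\phi (x)=\pi ^{-d/4}e^{-|x|^2/2}$. The short-time Fourier transform
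of $f\in \mascS '(\rr d)$ is
$$
V_\phi f(X)=(2\pi )^{-d/2}(f,\pi (X)\phi ),\qquad X=(x,\xi )\in \rr {2d}.
$$
It is an isometry from $L^2(\rr d)$ into $L^2(\rr {2d})$, and
$|V_\phi (\pi (Y)f)|=|V_\phi f(\cdo -Y)|$. Since
$e^{|X|^2/4}|V_\phi f(X)|$ is the modulus of an entire function of
$x-i\xi$, subharmonicity and this covariance give
\begin{equation}\label{Eq:Submean}
|V_\phi f(X)|^p\le C_{\delta ,p}\int _{|Y-X|<\delta}|V_\phi f(Y)|^p\, dY,
\qquad \delta ,p>0.
\end{equation}

For $p,q\in (0,\infty ]$, the modulation space $M^{p,q}(\rr d)$ consists of
all $f$ such that
$$
\nm f{M^{p,q}}=\Big ( \int \Big ( \int |V_\phi f(x,\xi )|^p\, dx
\Big )^{q/p}d\xi \Big )^{1/q}
$$
is finite, with the usual interpretation for infinite exponents. We set
$M^p=M^{p,p}$. These spaces increase with $p$ and $q$ with continuous
embeddings, $M^2=L^2$, and every $\pi (X)$ is isometric on them. They are
complete in the metric $\nm {f_1-f_2}{M^{p,q}}^{\min (1,p,q)}$. (See
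\cite{Gc,GaSa}.)

A \emph{Gabor basis} with window $g\in L^2(\rr d)$ is a Schauder basis for
$L^2(\rr d)$ of the form $\{ \pi (X_n)g\} _{n\ge 1}$. No structure is
imposed on $\Lambda =\{ X_n\}$ or on its enumeration. The Beurling
densities of $\Lambda$ are
\begin{align*}
D^-(\Lambda ) &= \liminf _{S\to \infty}\, \inf _B
\frac {(2\pi )^d\# (\Lambda \cap B)}{|B|},
\\[1ex]
D^+(\Lambda ) &= \limsup _{S\to \infty}\, \sup _B
\frac {(2\pi )^d\# (\Lambda \cap B)}{|B|},
\end{align*}
where $B$ runs over all balls in $\rr {2d}$ of radius $S$.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Schatten-von Neumann properties for Schauder bases}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove sharp estimates for general Schauder bases in
Hilbert spaces. Throughout the section, $\theta \in (0,\frac \pi 2)$ and
\begin{equation}\label{Eq:Parameters}
K=\frac 1{\cos \theta},\qquad s=\frac \pi {2\theta},\qquad
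\frac 1p=\frac 12+\frac 1{2s}.
\end{equation}
Thus $1<s<\infty$, $1<p<2$ and $K=1/\sin (\pi /p)$. Constants $C$ depend
on $\theta$ only, and constants $C_r$ on $\theta$ and $r$ only.

If $\{ f_n\}$ is a Schauder basis and $m=\{ m_n\}$ is a sequence of
scalars, then we consider the diagonal operator
\begin{equation}\label{Eq:Multiplier}
T_m=\sum _nm_n(\cdo ,f_n^*)f_n.
\end{equation}

\begin{thm}\label{Thm:Schatten}
Let $K$, $s$ and $p$ be as in \eqref{Eq:Parameters}, and let $\{ f_n\}$
be a finite or infinite Schauder basis for a Hilbert space, with
$\nm {f_n}{}=1$ and basis constant at most $K$. Then the following holds:
\begin{enumerate}
\item if $m\in \ell ^s$, then \eqref{Eq:Multiplier} converges in operator
norm, and
$$
\sigma _j(T_m)\le Cj^{-1/s}\nm m{\ell ^s},\qquad j\ge 1\text ;
$$

\item if $0<r<s$, then there is an operator $T\in \mascI _r$ with
$Tf_n=m_nf_n$ for all $n$, if and only if $m\in \ell ^r$. In this case
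$T=T_m$ and
$$
\nm m{\ell ^r}\le \nm {T_m}{\mascI _r}\le C_r\nm m{\ell ^r}\text ;
$$

\item if $c=\{ c_n\}$ has finite support, then
$$
C^{-1}\nm c{\ell ^{p'}}\le \NM {\sum _nc_nf_n}{}\le C\nm c{\ell ^p}.
$$
\end{enumerate}
\end{thm}

We note that \eqref{Eq:IntroMcS} is the case $j=1$ of (1), when $m$
consists of $N$ signs.

The theorem is deduced from two results on matrices. The first one is a
converse of Weyl's inequality for matrices with numerical range in the
sector
$$
\Gamma =\{ \, te^{i\vartheta}\, ;\, t>0,\ |\vartheta |\le \theta \, \} .
$$

\begin{prop}\label{Prop:Sectorial}
Let $T$ be an $N\times N$ matrix such that $(Tc,c)\in \Gamma$ for all
$c\neq 0$, and let $\lambda =\{ \lambda _j\} _{j=1}^N$ be its eigenvalues.
Then
\begin{equation}\label{Eq:ReverseWeyl}
\prod _{j=1}^k\big ( \sigma _j(T)\sin \theta \big )
\le \prod _{j=1}^N\big ( 1+2|K\lambda _j|^s\big ),\qquad 1\le k\le N.
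\end{equation}
Moreover,
\begin{equation}\label{Eq:SectorialSchatten}
\sigma _j(T)\le Cj^{-1/s}\nm \lambda {\ell ^s}
\quad \text{and}\quad
\nm T{\mascI _r}\le C_r\nm \lambda {\ell ^r},\quad 0<r<s.
\end{equation}
\end{prop}

\begin{proof}
The matrix $T$ is invertible, and $S=T^{-1}$ also has its numerical range
in $\Gamma$, because $(STc,Tc)=\overline {(Tc,c)}$. Hence
$$
\nm {(S-z)^{-1}}{}\le \frac 1{\dist (z,\Gamma )},\qquad
z\notin \overline \Gamma .
$$
Let $\Omega$ be the interior of the shifted sector $\Gamma -1$. It contains
$\overline \Gamma$, and $\dist (z,\Gamma )\ge \sin \theta$ when
$z\in \partial \Omega$. The function $w(z)=(1+z)^s$ maps $\Omega$
conformally onto the right half-plane. The eigenvalues $z_j=1/\lambda _j$
of $S$ belong to $\Gamma$. We set $w_j=w(z_j)$,
$$
B(z)=\prod _{j=1}^N\frac {w(z)-w_j}{w(z)+\overline {w_j}}
\quad \text{and}\quad
F(z)=B(z)\cdot \wedge ^k\big ( (S-z)^{-1}\big ).
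$$

By Jacobi's formula for the minors of an inverse matrix,
$\det (S-z)\cdot \wedge ^k((S-z)^{-1})$ is a polynomial in $z$. Since
$B(z)/\det (S-z)$ has only removable singularities in $\Omega$, it follows
that $F$ is holomorphic in $\Omega$. Furthermore, $F$ is continuous on
$\overline \Omega$ and tends to zero at infinity, because $|B|\le 1$. On
$\partial \Omega$ we have $\nm {F(z)}{}\le (\sin \theta )^{-k}$. The
maximum principle at the point $0\in \Omega$ now gives
\begin{equation}\label{Eq:MaxPrinciple}
|B(0)|\, \sigma _1(T)\cdots \sigma _k(T)=\nm {F(0)}{}
\le (\sin \theta )^{-k}.
\end{equation}
Since $z_j\in \Gamma$ and $s>1$, we have
$$
|w_j|\ge (1+|z_j|\cos \theta )^s\ge 1+|K\lambda _j|^{-s}.
$$
Therefore
$$
\frac 1{|B(0)|}\le \prod _{j=1}^N\frac {|w_j|+1}{|w_j|-1}
\le \prod _{j=1}^N\big ( 1+2|K\lambda _j|^s\big ),
$$
and \eqref{Eq:ReverseWeyl} follows from \eqref{Eq:MaxPrinciple}.

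Next we apply \eqref{Eq:ReverseWeyl} to $tT$, $t>0$, and maximize over
$k$. This gives
\begin{equation}\label{Eq:LogForm}
\sum _{j=1}^N\log _+\big ( t\sigma _j(T)\sin \theta \big )
\le \sum _{j=1}^N\log \big ( 1+2|tK\lambda _j|^s\big ).
\end{equation}
If $t=e/(\sigma _k(T)\sin \theta )$, then the left-hand side is at least
$k$, and the right-hand side is at most
$2(tK)^s\nm \lambda {\ell ^s}^s$. This is the first estimate in
\eqref{Eq:SectorialSchatten}. The second one follows by integrating
\eqref{Eq:LogForm} over $(0,\infty )$ with respect to $t^{-r-1}\, dt$.
In fact, if $a>0$ and $0<r<s$, then the integrals of $\log _+(ta)$ and
$\log (1+2(ta)^s)$ are both positive and finite multiples of $a^r$.
\end{proof}

The second result transfers these estimates to Gram matrices.

\begin{prop}\label{Prop:Gram}
Let $\{ f_n\} _{n=1}^N$ have basis constant at most $K$, let
$\nu _n=\nm {f_n}{}^2$, and let $G=D^*D$, where $Dc=\sum c_nf_n$,
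$c\in \mathbf C^N$. Then
$$
\sigma _j(G)\le Cj^{-1/s}\nm \nu {\ell ^s}
\quad \text{and}\quad
\nm G{\mascI _r}\le C_r\nm \nu {\ell ^r},\quad 0<r<s.
$$
\end{prop}

\begin{proof}
We orthonormalize the sequence once from each end. This gives orthonormal
systems $\{ a_n\} _{n=1}^N$ and $\{ b_n\} _{n=1}^N$ such that
$$
\operatorname{span}\{ a_n\} _{n\le k}=\operatorname{span}\{ f_n\} _{n\le k}
\quad \text{and}\quad
\operatorname{span}\{ b_n\} _{n\ge k}=\operatorname{span}\{ f_n\} _{n\ge k}
$$
for every $k$. Hence
$$
Dc=\sum _k(Rc)_ka_k=\sum _j(Lc)_jb_j
$$
for an upper triangular matrix $R$ and a lower triangular matrix $L$. If
$V_{j,k}=(a_k,b_j)$, then
$$
(Gc,c)=\nm {Rc}{}^2=\nm {Lc}{}^2=(VRc,Lc).
$$

By \eqref{Eq:Angle}, the corners $(V_{j,k})_{j>m,\, k\le m}$ have norms
at most $\sin \theta$. Proposition \ref{Prop:Arveson} provides an upper
triangular $A$ with $\nm {V-A}{}\le \sin \theta$. Then $T=L^*AR$ is upper
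triangular, and
\begin{equation}\label{Eq:Comparison}
|(Tc,c)-(Gc,c)|=|((A-V)Rc,Lc)|\le \sin \theta \, (Gc,c).
\end{equation}
A closed disc with center $\gamma >0$ and radius $\gamma \sin \theta$ is
contained in $\Gamma$. Hence Proposition \ref{Prop:Sectorial} applies to
$T$.

The eigenvalues of $T$ are its diagonal elements, and
\eqref{Eq:Comparison} shows that $|T_{n,n}|\le 2\nu _n$. There is a
subspace of dimension $j$ on which $(Gc,c)\ge \sigma _j(G)\nm c{}^2$. On
this subspace, \eqref{Eq:Comparison} gives
$\nm {Tc}{}\ge (1-\sin \theta )\sigma _j(G)\nm c{}$. Thus
$(1-\sin \theta )\sigma _j(G)\le \sigma _j(T)$, and the result follows
from \eqref{Eq:SectorialSchatten}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Schatten}]
First let $m$ have finite support. Then $T_m=D_1D_2^*$, where
$$
D_1c=\sum c_nm_n|m_n|^{-1/2}f_n
\quad \text{and}\quad
D_2c=\sum c_n|m_n|^{1/2}f_n^*,
$$
with summation over the support of $m$. Proposition \ref{Prop:Gram}
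applies to both $G_i=D_i^*D_i$, with $\nu _n\le 4K^2|m_n|$. By
\eqref{Eq:Product},
$$
\sigma _{2j}(T_m)\le \sigma _{2j-1}(T_m)
\le \big ( \sigma _j(G_1)\sigma _j(G_2)\big )^{1/2}.
$$
This gives the upper bounds in (1) and (2) for such $m$. For general
$m\in \ell ^s$ it follows that the partial sums of \eqref{Eq:Multiplier}
form a Cauchy sequence in operator norm, and the bounds pass to the limit.
Conversely, if $T\in \mascI _r$ and $Tf_n=m_nf_n$, then the $f_n$ are
linearly independent eigenvectors. Hence
$\nm m{\ell ^r}\le \nm T{\mascI _r}$ by Weyl's inequality. This proves (1)
and (2).

In order to prove (3) we write $c_n=d_ne_n$ on the support of $c$, where
$d_n=|c_n|^{p/(2s)}$. Then $|e_n|=|c_n|^{p/2}$ by \eqref{Eq:Parameters}.
If $G$ is the Gram matrix of $\{ d_nf_n\}$, then Proposition
\ref{Prop:Gram} gives
$$
\NM {\sum _nc_nf_n}{}^2\le \sigma _1(G)\sum _n|e_n|^2
\le C\nm c{\ell ^p}^{p/s}\nm c{\ell ^p}^p=C\nm c{\ell ^p}^2.
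$$
The same argument applies to $\{ f_n^*\}$. Hence, for all $b$ with finite
support,
$$
\Big | \sum _nc_n\overline {b_n}\Big |
=\Big | \Big ( \sum _nc_nf_n,\sum _nb_nf_n^*\Big ) \Big |
\le C\NM {\sum _nc_nf_n}{}\nm b{\ell ^p},
$$
which gives the lower bound.
\end{proof}

We finish the section by showing that Theorem \ref{Thm:Schatten} is sharp.
Weights with one zero and one pole, as in the following proof, are also
used in \cite{SpTrWe,Ni}.

\begin{prop}\label{Prop:Sharp}
There is a basis $\{ f_n\} _{n\ge 1}$ as in Theorem \ref{Thm:Schatten}
with the following properties. Let $N$ be even, and let $m_n=(-1)^n$ for
$n\le N$ and $m_n=0$ for $n>N$. Then
\begin{gather*}
\sigma _j(T_m)\ge C^{-1}(N/j)^{1/s},\qquad 1\le j\le N/2,
\\[1ex]
\NM {\sum _{n=1}^Nf_n}{}\le CN^{1/p'}
\quad \text{and}\quad
\NM {\sum _{n=1}^N(-1)^nf_n}{}\ge C^{-1}N^{1/p}.
\end{gather*}
In particular, the exponents in \eqref{Eq:IntroMcS} and in Theorem
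\ref{Thm:Schatten} {\rm{(1)}} and {\rm{(3)}} cannot be improved, and the
upper bound in {\rm{(2)}} fails for every $r\ge s$.
\end{prop}

\begin{proof}
Let $\alpha =1/s$, $\Phi (z)=((1-z)/(1+z))^\alpha$ and $w=|\Phi |$, so that
$w(e^{it})=|\tan (t/2)|^\alpha$. Let $f_n$ be the normalization of $z^n$
in $L^2(\mathbf T,w)$. By Lemma \ref{Lemma:HS}, the basis constant of
$\{ f_n\}$ is at most $K$.

Let $l$ be even and $P_0(z)=z+\cdots +z^l$. Then $P_0(-1)=0$, and
$$
|P_0(e^{it})|^2w(e^{it})\lesssim
\begin{cases}
\min (l^{2-\alpha},|t|^{\alpha -2}), & |t|\le \pi /2,
\\[1ex]
\min (l^\alpha ,|t-\pi |^{-\alpha}), & |t-\pi |\le \pi /2.
\end{cases}
$$
Hence the mean value of $|P_0|^2w$ over any $l$ equally spaced points on
$\mathbf T$ is $O(l^{1-\alpha})$. If $P(z)=P_0(z)P_1(z^l)$ for a polynomial
$P_1$ of degree less than $j$, then it follows that
\begin{equation}\label{Eq:SmallNorm}
\int _{\mathbf T}|P|^2w\lesssim l^{1-\alpha}\int _{\mathbf T}|P_1|^2
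=l^{-\alpha}\int _{\mathbf T}|P|^2.
\end{equation}
Since $w(-z)=1/w(z)$, the Cauchy-Schwarz inequality and
\eqref{Eq:SmallNorm} give
\begin{equation}\label{Eq:LargeNorm}
\int _{\mathbf T}|P(-z)|^2w(z)=\int _{\mathbf T}\frac {|P|^2}w
\gtrsim l^\alpha \int _{\mathbf T}|P|^2.
\end{equation}
Now let $l$ be the largest even integer with $l\le N/j$. Then
$(T_mP)(z)=P(-z)$ for all these $P$, which form a space of dimension $j$.
Hence $\sigma _j(T_m)\gtrsim l^\alpha \gtrsim (N/j)^\alpha$. The two
remaining estimates are \eqref{Eq:SmallNorm} and \eqref{Eq:LargeNorm}
with $l=N$ and $P_1=1$, because $1-\alpha =2/p'$ and $1+\alpha =2/p$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Density properties for Gabor bases with windows in modulation
spaces}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we state the density theorem, and deduce its positive part
from Theorem \ref{Thm:Schatten}. Let
$$
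K_r=
\begin{cases}
\infty , & 0<r\le 1,
\\
1/\sin (\pi /r), & 1<r<2,
\\
1, & 2\le r\le \infty .
\end{cases}
$$

\begin{thm}\label{Thm:Main}
Let $d\ge 1$, $p,q\in (0,\infty ]$ and $K\in [1,\infty )$. Then the
following conditions are equivalent:
\begin{enumerate}
\item every Gabor basis for $L^2(\rr d)$ with window in $M^{p,q}(\rr d)$
and basis constant at most $K$ satisfies $D^-(\Lambda )=D^+(\Lambda )=1$;

\item every such basis satisfies $D^+(\Lambda )>0$;

\item $K\le K_{\max (p,q)}$.
\end{enumerate}
\end{thm}

\begin{rem}
The density theorem therefore holds for all Gabor bases with windows in
$M^{p,q}$, regardless of the basis constant, precisely when $p,q\le 1$.
Since $K_r\to \infty$ as $r\to 1^+$, it also holds for all windows in
$\bigcap _{r>1}M^r$.
\end{rem}

It is evident that (1) implies (2), and in Section \ref{sec4} we prove
that (2) implies (3). For the remaining implication we need the following
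lemma.

\begin{lemma}\label{Lemma:Coefficients}
Let $1\le p\le 2$, and let $\{ g_n\} =\{ \pi (X_n)g\}$ be a Gabor basis
with basis constant at most $K_p$. Then
\begin{equation}\label{Eq:Coefficients}
\inf _{n\neq m}|X_n-X_m|>0
\quad \text{and}\quad
\nm {\{ (f,g_n^*)\} }{\ell ^{p'}}\lesssim \nm f{L^2},\quad f\in L^2(\rr d).
\end{equation}
\end{lemma}

\begin{proof}
The sequence $\{ g_n^*\}$ is bounded in $L^2$. This gives the second
assertion for $p=1$. For $p=2$ the basis is orthogonal by
\eqref{Eq:Angle}, and for $1<p<2$ we apply Theorem \ref{Thm:Schatten} (3)
to the partial sums of the expansion of $f$.

If $n\neq m$, then $\nm {g_n-\zeta g_m}{L^2}\ge 1/\nm {g_n^*}{L^2}$ for
all $\zeta \in \mathbf C$. Since $\pi (X_n)$ is a unimodular multiple of
$\pi (X_m)\pi (X_n-X_m)$, it follows that
$\nm {\pi (X_n-X_m)g-g}{L^2}$ is bounded from below. The first assertion is
now a consequence of the continuity of $X\mapsto \pi (X)g$.
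\end{proof}

\begin{proof}[Proof of the implication $(3)\Rightarrow (1)$ in Theorem
\ref{Thm:Main}]
Let $\{ g_n\} =\{ \pi (X_n)g\}$ be a basis as in (1), and let $r$ be the
point in $[1,2]$ which is closest to $\max (p,q)$. Then $K\le K_r$, and
$g\in M^r$ because $g\in M^{p,q}\cap L^2$. Hence \eqref{Eq:Coefficients}
holds with $r$ in place of $p$. We set
$$
k_n(X)=V_\phi g_n(X)\overline {V_\phi g_n^*(X)}
=(2\pi )^{-d}(\pi (X)\phi ,g_n^*)(g_n,\pi (X)\phi ).
$$
By the isometry of $V_\phi$, and by expanding $\pi (X)\phi$ in the basis,
we get
\begin{equation}\label{Eq:Marginals}
\int _{\rr {2d}}k_n(X)\, dX=1
\quad \text{and}\quad
\sum _nk_n(X)=(2\pi )^{-d}.
\end{equation}

Let $R\ge 0$, and let $\delta \in (0,1)$ be such that the balls with
centers $X_n$ and radius $\delta$ are disjoint. H{\"o}lder's inequality,
\eqref{Eq:Coefficients} and \eqref{Eq:Submean} give
\begin{multline*}
\sum _{|X_n-X|\ge R}|k_n(X)|
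\lesssim \Big ( \sum _{|X_n-X|\ge R}|V_\phi g(X-X_n)|^r\Big )^{1/r}
\\
\lesssim \Big ( \int _{|Y|\ge R-1}|V_\phi g(Y)|^r\, dY\Big )^{1/r}.
\end{multline*}
Since $\{ g_n^*\}$ is bounded, we also have
$$
\int _{|X-X_n|\ge R}|k_n(X)|\, dX
\lesssim \Big ( \int _{|Y|\ge R}|V_\phi g(Y)|^2\, dY\Big )^{1/2}.
$$
Thus both left-hand sides are at most $\ep (R)$, for a bounded function
$\ep$ which is independent of $X$ and $n$ and tends to zero at infinity.

Let $B$ be a ball of radius $S\ge R\ge 1$. By \eqref{Eq:Marginals},
$$
\# (\Lambda \cap B)-\frac {|B|}{(2\pi )^d}
=\sum _{X_n\in B}\int _{\rr {2d}\setminus B}k_n(X)\, dX
-\int _B\sum _{X_n\notin B}k_n(X)\, dX.
$$
The part of $B$ within distance $R$ from $\partial B$ has measure
$O(RS^{2d-1})$ and contains $O(RS^{2d-1})$ points of $\Lambda$. There we
estimate the terms in the first sum, and the integrand in the last
integral, by $\ep (0)$. In the rest of $B$ we estimate them by $\ep (R)$.
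This gives
$$
\Big | \# (\Lambda \cap B)-\frac {|B|}{(2\pi )^d}\Big |
\lesssim RS^{2d-1}+\ep (R)S^{2d},
$$
uniformly in the center of $B$. The result follows by dividing by $|B|$
and letting first $S$ and then $R$ tend to infinity.
\end{proof}

Lemma \ref{Lemma:Coefficients} also restricts the decay of the generator
of a basis of translates, such as those in \cite{FrLiTa}. The case $p=1$
in the following result is known (cf. \cite{OdSaScZh}).

\begin{prop}\label{Prop:Translates}
Let $1\le p\le 2$ and $g\in L^p(\rr d)\cap L^2(\rr d)$. Then no sequence
$\{ g(\cdo -x_n)\}$ is a Schauder basis for $L^2(\rr d)$ with basis
constant at most $K_p$.
\end{prop}

\begin{proof}
Suppose that $g_n=g(\cdo -x_n)$ is such a basis, and let
$\phi _\xi =\pi (0,\xi )\phi$. Then
$$
|(g_n,\phi _\xi )|\le a_n=\int |g(y)|\phi (y+x_n)\, dy.
$$
Since $\{ x_n\}$ is separated, $\sum _n\phi (\cdo +x_n)$ is bounded, and
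H{\"o}lder's inequality shows that $\{ a_n\} \in \ell ^p$. By
\eqref{Eq:Coefficients}, the series
$$
1=\sum _n(\phi _\xi ,g_n^*)(g_n,\phi _\xi )
$$
therefore converges uniformly in $\xi$. This is a contradiction, because
each term tends to zero as $|\xi |\to \infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Gabor bases of density zero}\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we complete the proof of Theorem \ref{Thm:Main} by
establishing the following result.

\begin{thm}\label{Thm:Zero}
Let $p,q\in (0,\infty ]$ and $K_{\max (p,q)}<K<\infty$. Then there is a
Gabor basis $\{ \pi (X_n)g\}$ for $L^2(\rr d)$ with $g\in M^{p,q}(\rr d)$
and basis constant at most $K$, such that
\begin{equation}\label{Eq:Gaps}
\lim _{n\to \infty}\, \inf _{m\neq n}|X_n-X_m|=\infty .
\end{equation}
In particular, $D^+(\Lambda )=0$.
\end{thm}

For $d=1$ and $p,q\ge 2$, the existence of a basis of density zero also
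follows from \cite{FrLiTa}.

The spaces $M^{p,q}$ increase with $p$ and $q$, and $K_r\to 1$ as
$r\to 2^-$. By decreasing $p$ and $q$ if necessary, we may therefore
assume in the rest of the section that
$$
1<r=\max (p,q)<2.
$$
Then $M^{p,q}$ is continuously embedded in $L^2$. Since
$K>K_r=1/\cos (\frac \pi r-\frac \pi 2)$, we can fix $\alpha$ and $K'$
such that
\begin{equation}\label{Eq:Alpha}
\frac 2r-1<\alpha <1
\quad \text{and}\quad
\frac 1{\cos (\pi \alpha /2)}<K'<K.
\end{equation}

The basis is built from finite blocks. For each block we change the window
twice. The first change creates a linear combination in the block with
large coefficients and small norm. The second one makes this combination
correlate with a prescribed function. The first change is based on the
following lemma.

\begin{lemma}\label{Lemma:Weight}
Let $0<\delta \le \frac 12$, $N\ge 1/\delta$ and $\mu =(N\delta )^{-\alpha}$,
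and set
\begin{gather*}
U(z)=\Big ( \frac {1-z}{1-(1-\delta )z}\Big )^{\alpha /2}
=\sum _{m=0}^\infty u_mz^m,
\\[1ex]
Q_0(c)=\int _{\mathbf T}\Big | \sum _{n=1}^Nc_nz^n\Big |^2|U(z)|^2,
\qquad c\in \mathbf C^N.
\end{gather*}
Then the following holds, where $C_0$ depends on $\alpha$ only:
\begin{enumerate}
\item $u_0=1$, $\sum _{m\ge 1}|u_m|=1$, and $|u_m|\le \delta$ when $m\ge 1$;

\item $Q_0(c_1,\dots ,c_k,0,\dots ,0)\le Q_0(c)/\cos ^2(\pi \alpha /2)$
for every $k\le N$;

\item $\mu \nm c{\ell ^2}^2\le C_0Q_0(c)$ and $Q_0(1,\dots ,1)\le C_0N\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $U=(1-b)^{\alpha /2}$, where $b(z)=\delta z/(1-(1-\delta )z)$. The
Taylor coefficients of $b$ lie in $[0,\delta ]$ and have sum $1$. The same
is then true for every power $b^k$, $k\ge 1$. By the binomial series,
$1-U$ is an infinite convex combination of these powers, which gives (1).
Since $|b|\le 1$ in the unit disc, we have
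$|\arg U^2|\le \pi \alpha /2$. Hence (2) follows from Lemma
\ref{Lemma:HS}.

On $\mathbf T$ we have
$|1-(1-\delta )z|^2=\delta ^2+(1-\delta )|1-z|^2$, and therefore
$$
|U(e^{it})|^2\asymp \min (1,|t|/\delta )^\alpha ,\qquad |t|\le \pi .
$$
Since $|\sum c_nz^n|^2\le N\nm c{\ell ^2}^2$, the arc $|t|\le 1/N$
contributes at most $\nm c{\ell ^2}^2/\pi$ to
$\int _{\mathbf T}|\sum c_nz^n|^2=\nm c{\ell ^2}^2$. Outside this arc,
$|U|^2\gtrsim \mu$. This gives the first estimate in (3). Finally,
$$
Q_0(1,\dots ,1)\lesssim \delta ^{-\alpha}\int _0^\infty
\min (N^2,t^{-2})t^\alpha \, dt
\lesssim \delta ^{-\alpha}N^{1-\alpha}=N\mu .\qedhere
$$
\end{proof}

Next we construct one block.

\begin{lemma}\label{Lemma:Block}
There is a constant $c_0\in (0,1)$, which depends on $\alpha$ and $K'$
only, with the following property. Let $g,v\in \mascS (\rr d)$ satisfy
$\frac 12\le \nm g{L^2}\le 2$ and $\nm v{L^2}=1$, let $E\subseteq L^2(\rr d)$
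be a finite-dimensional subspace which is orthogonal to $v$, and let
$\ep ,R>0$. Then there are $h\in \mascS (\rr d)\setminus 0$ and
$Y_1,\dots ,Y_N\in \rr {2d}$ such that the following holds, where $F$ is
the span of $\{ \pi (Y_n)h\} _{n=1}^N$:
\begin{enumerate}
\item $\nm {h-g}{M^{p,q}}<\ep$;

\item $\{ \pi (Y_n)h\} _{n=1}^N$ has basis constant at most $K'$ in $L^2$;

\item $|(f,e)|\le \ep \nm f{L^2}\nm e{L^2}$ when $f\in F$ and $e\in E$;

\item $|(f,v)|\ge c_0$ for some $f\in F$ with $\nm f{L^2}=1$;

\item $|Y_n|>R$, and $|Y_n-Y_m|>R$ when $n\neq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_1$ be the first unit vector in $\rr d$. If $p\ge q$, then we set
$A_t=\pi (te_1,0)$ and $B_t=\pi (0,te_1)$. If $p<q$, then we interchange
these definitions. In both cases $A_t$ and $B_t$ are strongly continuous
unitary groups on $L^2$, which tend weakly to zero as $|t|\to \infty$, and
\begin{equation}\label{Eq:Commutation}
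B_{-\tau}A_tB_\tau =e^{\pm it\tau}A_t.
\end{equation}
Furthermore, for every $f\in \mascS$ there is a constant $C_f$ such that
\begin{equation}\label{Eq:ShiftSum}
\NM {\sum _ma_mA_{mL}f}{M^{p,q}}\le C_f\nm a{\ell ^r},\qquad L\ge 1,
\end{equation}
for all finite sequences $a$. In fact, if $p\ge q$, then the short-time
Fourier transform of the sum is bounded by
$$
C_{f,k}(1+|\xi |)^{-k}\sum _m|a_m|(1+|x-mLe_1|)^{-k}
$$
for every $k$. For large $k$, H{\"o}lder's inequality shows that the last
sum has $L^r$ norm $O(\nm a{\ell ^r})$, which gives \eqref{Eq:ShiftSum}.
If $p<q$, then the same argument applies with $x$ and $\xi$ interchanged.

\smallskip

\emph{The new window.} Let $C_0$ be as in Lemma \ref{Lemma:Weight}. By
\eqref{Eq:Alpha} we can fix $\eta >0$, depending on $\alpha$ and $K'$
only, such that
\begin{equation}\label{Eq:Eta}
8C_0\eta ^2\le 1
\quad \text{and}\quad
\frac {(1+8C_0\eta ^2)^{1/2}}{\cos (\pi \alpha /2)}<K'.
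\end{equation}
Let $\delta$, $N$, $\mu$ and $u_m$ be as in that lemma, with $N$ a power of
two. The Rudin-Shapiro construction \cite{Ru} gives signs
$\kappa _n=\pm 1$ such that
$$
\Big | \sum _{n=1}^N\kappa _nz^n\Big |^2\le 2N,\qquad z\in \mathbf T.
$$
Let $\beta =\eta (\mu /N)^{1/2}$. For $J\in \mathbf Z_+$, $L\ge 1$ and
$\tau \in (2\pi /L)\mathbf Z_+$ we set
$$
h=h_0+B_\tau h_1,\qquad
h_0=\sum _{m=0}^Ju_mA_{mL}g,\qquad
h_1=\beta \sum _{l=1}^N\kappa _lA_{-lL}v.
$$
Then $h\in \mascS$. By \eqref{Eq:ShiftSum} and Lemma \ref{Lemma:Weight} (1),
\begin{align*}
\nm {h_0-g}{M^{p,q}} &\le C_g\delta ^{1-1/r},
\\[1ex]
\nm {B_\tau h_1}{M^{p,q}} &\le C_v\beta N^{1/r}
=C_v\eta \delta ^{-\alpha /2}N^{\frac 1r-\frac {1+\alpha}2}.
\end{align*}
The last exponent is negative by \eqref{Eq:Alpha}. Hence we can fix first
$\delta$ and then $N$ such that (1) holds for all $J$, $L$ and $\tau$.

\smallskip

\emph{The shifts.} Let $t_n=nL$ when $\kappa _n=1$, and $t_n=nL+\pi /\tau$
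when $\kappa _n=-1$. Then $e^{\pm it_n\tau}=\kappa _n$. The operator
$B_{-\tau}A_{t_n}$ is a unimodular multiple of $\pi (Y_n)$, where $Y_n$
equals $(t_ne_1,-\tau e_1)$ or $(-\tau e_1,t_ne_1)$. Thus (5) holds when
$L$ and $\tau$ are large. It suffices to prove (2)--(4) with
$$
f_n=B_{-\tau}A_{t_n}h=B_{-\tau}A_{t_n}h_0+\kappa _nA_{t_n}h_1
$$
in place of $\pi (Y_n)h$. Here the last equality follows from
\eqref{Eq:Commutation}.

We let first $\tau$, then $L$ and finally $J$ tend to infinity. As
$\tau \to \infty$, we have $A_{t_n}\to A_{nL}$ strongly and
$B_{-\tau}\to 0$ weakly. Hence, for $c\in \mathbf C^N$ and $\psi \in L^2$,
\begin{align*}
\NM {\sum _nc_nf_n}{L^2}^2 &\to \NM {\sum _nc_nA_{nL}h_0}{L^2}^2
+\NM {\sum _nc_n\kappa _nA_{nL}h_1}{L^2}^2,
\\[1ex]
(f_n,\psi ) &\to \kappa _n(A_{nL}h_1,\psi ).
\end{align*}
As $L\to \infty$, we have $A_{kL}\to 0$ weakly for every integer
$k\neq 0$, so that the limits of the norms can be computed by Parseval's
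formula. As $J\to \infty$, the Taylor polynomials of $U$ converge
uniformly on $\mathbf T$. In the iterated limit we therefore obtain
\begin{equation}\label{Eq:Limits}
\NM {\sum _nc_nf_n}{L^2}^2\to Q(c)=\nm g{L^2}^2Q_0(c)+Q_1(c),
\qquad (f_n,\psi )\to \beta (v,\psi ),
\end{equation}
where
$$
Q_1(c)=\beta ^2\int _{\mathbf T}\Big | \sum _{n=1}^Nc_n\kappa _nz^n\Big |^2
\Big | \sum _{l=1}^N\kappa _lz^{-l}\Big |^2.
$$

\smallskip

\emph{The estimates.} By the choice of the signs and Lemma
\ref{Lemma:Weight} (3),
$$
0\le Q_1(c)\le 2\eta ^2\mu \nm c{\ell ^2}^2
\le 8C_0\eta ^2\nm g{L^2}^2Q_0(c).
$$
It now follows from \eqref{Eq:Eta} and Lemma \ref{Lemma:Weight} that $Q$
is positive definite, that the unit vectors in $\mathbf C^N$ have basis
constant strictly less than $K'$ in the norm $Q^{1/2}$, and that
$Q(1,\dots ,1)\le 8C_0N\mu$.

Since $N$ is fixed, \eqref{Eq:Limits} shows that we can choose $J$, $L$
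and $\tau$, with $L$ and $\tau$ as large as we wish, such that the Gram
matrix of $\{ f_n\}$ is arbitrarily close to the matrix of $Q$. This gives
(2). At the same time we can make $(f_n,\psi )$ arbitrarily close to
$\beta (v,\psi )$, for $\psi =v$ and for all $\psi$ in a fixed basis for
$E$. Since $v$ is orthogonal to $E$ and $Q$ is positive definite, this
gives (3). Finally,
$$
\frac {|(f_1+\cdots +f_N,v)|}{\nm {f_1+\cdots +f_N}{L^2}}
\to \frac {N\beta}{Q(1,\dots ,1)^{1/2}}\ge \frac \eta {(8C_0)^{1/2}},
$$
and (4) follows with $c_0=\frac 12\eta (8C_0)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Zero}]
Let $\gamma =(1-c_0^2)^{1/2}$. Choose a sequence $\{ \psi _k\} _{k\ge 1}$
in $\mascS$ which is dense in $L^2$, and in which every member occurs
infinitely many times. We shall choose integers $0=n_0<n_1<\cdots$ and
points $X_n$ inductively.

For $h\in L^2\setminus 0$, let $E_k(h)$ be the span and $b_k(h)$ the basis
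constant of $\{ \pi (X_n)h\} _{n\le n_k}$, with $E_0(h)=\{ 0\}$ and
$b_0(h)=1$. The set where $b_k(h)<\infty$ is open in $L^2$. On this set,
both $b_k(h)$ and the orthogonal projection onto $E_k(h)$ depend
continuously on $h$. Hence the set $\maclO _k$ of all $h$ such that
\begin{equation}\label{Eq:OpenSet}
b_k(h)<K
\quad \text{and}\quad
\dist (\psi _k,E_k(h))<\gamma \dist (\psi _k,E_{k-1}(h))+\frac 1k
\end{equation}
is open in $L^2$. Here the distances are taken in $L^2$.

Along with the points we choose closed balls
$\maclU _0\supseteq \maclU _1\supseteq \cdots$ in $M^{p,q}$, with centers
$g_k\in \mascS$ and positive radii at most $2^{-k}$, such that
$\maclU _k\subseteq \maclO _k$ when $k\ge 1$. We start with $g_0=\phi$,
and take $\maclU _0$ so small that $\frac 12\le \nm h{L^2}\le 2$ on
$\maclU _0$.

Suppose that step $k-1$ is completed, and let $E=E_{k-1}(g_{k-1})$. Since
$E\subseteq \mascS$, we may write
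$$
\psi _k=e+av,\qquad e\in E,\quad a=\dist (\psi _k,E),
$$
where $v\in \mascS$ is a unit vector in $L^2$ which is orthogonal to $E$.
We apply Lemma \ref{Lemma:Block} to $g_{k-1}$, $v$ and $E$, with
$R=k+\max _{n\le n_{k-1}}|X_n|$ ($R=1$ when $k=1$) and a small $\ep$. The
points $Y_n$ are appended to the list $X_1,\dots ,X_{n_{k-1}}$, which
defines $n_k$. We claim that the resulting function $h$ belongs to
$\maclO _k$ if $\ep$ is small enough.

As $\ep \to 0$, we have $h\to g_{k-1}$ in $L^2$. Hence
$b_{k-1}(h)\to b_{k-1}(g_{k-1})<K$, and the orthogonal projection onto
$E_{k-1}(h)$ tends in norm to the one onto $E$. By Lemma
\ref{Lemma:Block} (3) there are therefore numbers $\ep '\to 0$ such that
$$
(1-\ep ')\big ( \nm u{L^2}^2+\nm f{L^2}^2\big )\le \nm {u+f}{L^2}^2
\le (1+\ep ')\big ( \nm u{L^2}^2+\nm f{L^2}^2\big )
$$
when $u\in E_{k-1}(h)$ and $f\in F$. A partial sum of $u+f$ is either a
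partial sum of $u$, or $u$ plus a partial sum of $f$. Thus, by Lemma
\ref{Lemma:Block} (2),
$$
b_k(h)\le \Big ( \frac {1+\ep '}{1-\ep '}\Big )^{1/2}
\max (b_{k-1}(h),K')<K
$$
for small $\ep$. By Lemma \ref{Lemma:Block} (4) we have
$\dist (v,F)\le \gamma$, which gives
$$
\dist (\psi _k,E_k(h))\le \dist (e,E_{k-1}(h))+\gamma a.
$$
The first term on the right-hand side tends to zero, while
$\dist (\psi _k,E_{k-1}(h))$ tends to $a$. This proves the claim. For small
$\ep$, the function $h$ also lies in the interior of $\maclU _{k-1}$. We
set $g_k=h$, and let $\maclU _k$ be a small closed ball with this center
which is contained in $\maclU _{k-1}\cap \maclO _k$.

Since $M^{p,q}$ is complete, the balls $\maclU _k$ have a common point
$g$, and $g$ satisfies \eqref{Eq:OpenSet} for every $k$. In particular,
$\{ \pi (X_n)g\} _{n\ge 1}$ has basis constant at most $K$. Let $\psi$ be
a member of $\{ \psi _k\}$, and let
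$$
\Delta =\lim _{k\to \infty}\dist (\psi ,E_k(g)).
$$
By letting $k\to \infty$ in \eqref{Eq:OpenSet} along indices with
$\psi _k=\psi$, we get $\Delta \le \gamma \Delta$. Hence $\Delta =0$, and
it follows that $\{ \pi (X_n)g\}$ is a Schauder basis for $L^2(\rr d)$.

By Lemma \ref{Lemma:Block} (5) and the choice of $R$, every point added
in step $k$ has distance at least $k$ to all other points of $\Lambda$.
This gives \eqref{Eq:Gaps}. For each $k$, the set $\Lambda$ is thus the
union of a finite set and a $k$-separated set. Hence
$D^+(\Lambda )\lesssim k^{-2d}$ for every $k$, and so $D^+(\Lambda )=0$.
\end{proof}

Theorem \ref{Thm:Zero} shows that (2) implies (3) in Theorem
\ref{Thm:Main}, and the proof of that theorem is complete.

\end{document}
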